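\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\us}{\underline s}
\newcommand{\tb}{\widetilde b}
\newcommand{\ts}{\widetilde\sigma}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}

\title{\bf Necessary and sufficient conditions for the convex ordering of stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

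\begin{document}
\maketitle

\begin{abstract}
Jourdain and Pag\`es compared two stochastic Volterra equations for the convex order on path space, assuming Lipschitz coefficients and the convexity of one diffusion coefficient. We replace convexity by a trace norm inequality and prove that, for equations with the same nondegenerate kernels, the resulting condition is necessary and sufficient in every dimension. The sufficient part needs only continuity and linear growth in space, and it extends to the monotone convex orders in every dimension. In dimension one we then determine the kernels for which the marginals can be compared with no convexity assumption on the diffusion coefficients. They are exactly the completely positive kernels; for the fractional kernel, this means $H\le\frac12$. It follows that, in the rough Heston model, convex options on realized variance are nondecreasing in the volatility of volatility.
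\end{abstract}

\section*{Introduction}

The solution of a stochastic Volterra equation
\[
X_t=X_0+\int_0^tK(t,s)b(s,X_s)\,ds+\int_0^tK(t,s)\sigma(s,X_s)\,dW_s
\]
remembers its past through the kernel $K$. The fractional kernel $(t-s)^{H-1/2}$ with $H<\frac12$ is the basis of rough volatility models such as the rough Heston model (see \cite{ALP}). Whether a larger diffusion coefficient makes options more expensive in such a model is a question about the convex order.

For diffusions, the subject goes back to Hajek \cite{Haj}. In dimension one, ordered diffusion coefficients give ordered marginals \cite{EJS,Hob,BLU}, and they also order the expectations of directionally convex functionals \cite{SS,JP1d}. The comparison of all convex functionals of the path was obtained in \cite{Pag,LP} when one of the two coefficients is convex. By \cite{JP1d}, some convexity is then unavoidable in dimension one.

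Jourdain and Pag\`es \cite{JP} extended the comparison of paths to Volterra equations, and theirs is, to our knowledge, the most general result in this setting. It assumes Lipschitz coefficients and a convex diffusion coefficient. Its monotone version is restricted to dimension one and to monotone coefficients. Two questions remain. What is the exact condition for the ordering of paths? And can convexity be dropped for the marginals, as it can for diffusions? We answer both. To illustrate, let $\sigma,\ts:\R\to\R$ be Lipschitz and
\[
X_t=X_0+\int_0^t(t-s)^{H-\frac12}\sigma(X_s)\,dW_s,\qquad
Y_t=Y_0+\int_0^t(t-s)^{H-\frac12}\ts(Y_s)\,dW_s .
\]
\begin{itemize}
\item The paths are ordered for all $X_0\preceq_{cvx}Y_0$ if and only if $|\sigma|$ lies below the convex envelope of $|\ts|$.
\item If $H\le\frac12$, the marginals are ordered for all $X_0\preceq_{cvx}Y_0$ if and only if $|\sigma|\le|\ts|$. If $H>\frac12$, this fails, even for $\sigma=\ts$.
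\end{itemize}
In dimension one, the sufficiency in the first statement follows from \cite{JP} by inserting a third equation with a convex coefficient. In higher dimension there may be no such intermediate coefficient (Example~\ref{ex:nointer}), and the exact condition involves the trace norm. The second statement is a case of a characterization valid for general, possibly singular, non-convolution kernels.

As in \cite{JP}, we work with Euler schemes and then pass to the limit, but the arguments at the discrete level are different. To compare paths, we correlate the two Brownian motions so that the smaller scheme is a conditional expectation of the larger one. This is in the spirit of Hajek's coupling and of the Gaussian couplings studied in \cite{JPmix,Gue}. To compare marginals, we propagate directional convexity, as is done for Markov processes and for stochastic heat equations in \cite{CFG,SS,JP1d,CK}. The Euler scheme of a Volterra equation does not preserve this property exactly. We therefore express the second derivative of the value function through the product of two linear Volterra equations with different noises, and prove that such equations preserve positivity when the kernel is completely positive. Sufficient conditions for positivity and for pathwise comparison were given in \cite{ALP,Alf,CF,AAS}. Ours is also necessary.

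Section~\ref{sec:main} states the results. Section~\ref{sec:coupling} compares the Euler schemes for the convex and monotone convex orders. Section~\ref{sec:cp} studies completely positive kernels, and Section~\ref{sec:limit} deduces the orderings which hold for them. Necessity is proved in Section~\ref{sec:nec}. The appendix contains standard estimates.

\medskip
\noindent{\sc Notation.}
$\bullet$ $A^*$ is the transpose of $A$, and $\|A\|_{\tr}=\tr(A^*A)^{1/2}$ is its trace norm, the sum of its singular values. A contraction is a matrix of operator norm at most $1$. Symmetric matrices are ordered in the positive semidefinite sense.

\noindent$\bullet$ $\co g(t,\cdot)$ is the convex envelope of $g(t,\cdot)$. Thus $\co g(t,x)$ is the infimum of $\int g(t,y)\mu(dy)$ over the finitely supported probability measures $\mu$ with mean $x$. If $g$ is Borel and continuous in $x$, then $\co g$ is Borel, since countably many centered measures, translated by $x$, suffice.

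\noindent$\bullet$ $\|\cdot\|_p$ is the norm of $L^p(\P)$, and $\|\cdot\|_{\sup}$ that of $\mathcal C([0,T],\R^d)$. Constants $C$ may change from line to line.

\section{Ordering of Volterra processes: the results}\label{sec:main}

\subsection{The equations and their Euler schemes}

We compare the $\R^d$-valued equations
\begin{align}
X_t&=X_0+\int_0^tK_1(t,s)b(s,X_s)\,ds+\int_0^tK_2(t,s)\sigma(s,X_s)\,dW_s,\label{eq:X}\\
Y_t&=Y_0+\int_0^t\widetilde K_1(t,s)\tb(s,Y_s)\,ds+\int_0^tK_2(t,s)\ts(s,Y_s)\,dW_s\label{eq:Y}
\end{align}
on $[0,T]$, where $W$ is a $q$-dimensional Brownian motion and $X_0,Y_0\in L^1(\P)$. The following two assumptions are always in force.

\smallskip
\noindent$(\mathcal K)$ The kernels are Borel, nonnegative, and zero for $s\ge t$. For some $r>1$ and $\vartheta\in(0,1]$,
\[
\sup_t\int_0^TK_i(t,s)^{ir}ds<\infty,\qquad
\|K_i(t,\cdot)-K_i(t',\cdot)\|_{L^i(0,T)}\le C|t-t'|^\vartheta,\qquad i=1,2,
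\]
and $\widetilde K_1$ satisfies the same bounds as $K_1$.

\smallskip
\noindent$(\mathcal L)$ The coefficients $b,\tb,\sigma,\ts$ are Borel, continuous in $x$, and bounded in norm by $L(1+|x|)$.

\smallskip
By H\"older's inequality, the integrability and continuity conditions imposed on the kernels in \cite{JP} imply $(\mathcal K)$. A \emph{solution} is a continuous weak solution. When the coefficients are Lipschitz in $x$ uniformly in $t$, there is a unique strong solution \cite{Zha,JP}. Whenever uniqueness in law holds, the existence of ordered solutions asserted below simply means that the solutions are ordered.

Let $h=T/n$, $t_k=kh$, $I_k=[t_k,t_{k+1})$, and $\us=t_k$ for $s\in I_k$. The Euler scheme of \eqref{eq:X} is
\[
\bar X_t=X_0+\int_0^tK_1(t,s)b(s,\bar X_{\us})\,ds+\int_0^tK_2(t,s)\sigma(s,\bar X_{\us})\,dW_s,
\]
and $\bar Y$ is defined in the same way. This is the $K$-integrated scheme of \cite{JP}, except that time is not frozen in the coefficients. The next result is standard (compare \cite{AAS}) and is proved in the appendix.

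\begin{Proposition}\label{prop:stab}
$(a)$ If $X$ is a solution or an Euler scheme of \eqref{eq:X}, then for $p\ge1$,
$\E[\|X\|_{\sup}^p\mid\F_0]\le C(1+|X_0|)^p$, with $C$ depending only on $p$, $L$, $T$ and the kernels.

\noindent$(b)$ Let $(b_n,\sigma_n)$ satisfy $(\mathcal L)$ with a common constant, let $X_0^n\to X_0$ in $L^1$, and assume that
\[
\int_0^T\sup_{|x|\le R}\big(|b_n-b|+|\sigma_n-\sigma|\big)(s,x)\,ds\to0\quad\text{for every }R.
\]
Let $X^n$ be a solution, or the $n$-step Euler scheme, with data $(X_0^n,b_n,\sigma_n)$. Every subsequence has a further subsequence which converges in law to a solution $X$ of \eqref{eq:X}. Along it, $\E F(X^n)\to\E F(X)$ for every Lipschitz functional $F$.
\end{Proposition}

\subsection{The orders}

Let $\Lambda$ be one of the cones $\{0\}$, $\R_+^d$, $-\R^d_+$.

\begin{Definition}
$(a)$ We write $X\preceq_\Lambda Y$ if $\E F(X)\le\E F(Y)$ for every Lipschitz convex $F:\mathcal C([0,T],\R^d)\to\R$ such that $F(w)\le F(w')$ whenever $w'-w$ takes its values in $\Lambda$. The definition for random vectors is the same. The three cones give the convex order $\preceq_{cvx}$, the increasing convex order $\preceq_{icv}$ and the decreasing convex order.

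\noindent$(b)$ Let $d=1$. A functional $F$ is \emph{directionally convex} if
\[
F(w+u+v)-F(w+u)-F(w+v)+F(w)\ge0\quad\text{for all }w\text{ and all }u,v\ge0 .
\]
We write $X\preceq_{dir}Y$ if $\E F(X)\le\E F(Y)$ for every Lipschitz directionally convex $F$, and $X\preceq_{idir}Y$ if this holds for those which are also nondecreasing.
\end{Definition}

In $(a)$, the inequality extends to lower semicontinuous $F$ by inf-convolution \cite[Section 1.2]{JP}. If $\varphi$ is convex and $\nu$ is a finite nonnegative measure, then $w\mapsto\varphi(\int w\,d\nu)$ is directionally convex. Hence $X\preceq_{dir}Y$ implies $\int X\,d\nu\preceq_{cvx}\int Y\,d\nu$, and in particular $X_t\preceq_{cvx}Y_t$. The order $\preceq_{idir}$ implies the corresponding relations for $\preceq_{icv}$.

We use Strassen's theorem \cite{Str}, \cite[Section 7.A]{ShSh} in the following form: if $X_0\preceq_\Lambda Y_0$, these vectors can be coupled so that $\E[Y_0\mid X_0]-X_0\in\Lambda$.

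\subsection{Main results}

\noindent$\rhd$ \emph{General kernels.} Call $(x,\mu)$ \emph{admissible} if $x\in\R^d$ and $\mu$ is a probability measure on $\R^d$ with a first moment such that $\int y\,\mu(dy)-x\in\Lambda$. Consider the following two conditions.

\smallskip
\noindent$(\mathcal D_\Lambda)$ For every $t$, almost every $s$, and every admissible $(x,\mu)$,
\[
\widetilde K_1(t,s)\int\tb(s,y)\,\mu(dy)-K_1(t,s)b(s,x)\in\Lambda .
\]
$(\mathcal S_\Lambda)$ For almost every $s$, every admissible $(x,\mu)$, and every $M\in\R^{d\times q}$,
\[
\|\sigma(s,x)^*M\|_{\tr}\le\int\|\ts(s,y)^*M\|_{\tr}\,\mu(dy).
\]

\begin{Theorem}[Sufficient condition]\label{thm:suff}
Assume $(\mathcal D_\Lambda)$, $(\mathcal S_\Lambda)$ and $X_0\preceq_\Lambda Y_0$. Then $\bar X\preceq_\Lambda\bar Y$ for every $n$, and \eqref{eq:X}, \eqref{eq:Y} have solutions such that $X\preceq_\Lambda Y$.
\end{Theorem}

\noindent{\bf Comments.}
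$\bullet$ This contains the three parts of the main theorem of \cite{JP}. That theorem allows a second kernel $\widetilde K_2$ in \eqref{eq:Y}, but its hypotheses reduce to a common one, as follows. For almost every $s$, every $x$, and every finite family of rational times $t_i>s$, they give
\[
vv^*\otimes\sigma\sigma^*(s,x)\le\tilde v\tilde v^*\otimes\ts\ts^*(s,x),\qquad v=(K_2(t_i,s))_i,\quad\tilde v=(\widetilde K_2(t_i,s))_i .
\]
(For the integrated hypothesis, use Lebesgue's differentiation theorem.) Unless $\sigma(s,\cdot)=0$, this forces $v$ to be a multiple of $\tilde v$. So there is a Borel function $\lambda\ge0$ with $\lambda^2\sigma\sigma^*\le\ts\ts^*$ and $K_2(t,s)\sigma(s,\cdot)=\widetilde K_2(t,s)\lambda(s)\sigma(s,\cdot)$. By $(\mathcal K)$, this identity extends from rational $t$ to every $t$, for almost every $s$. We may thus replace $(K_2,\sigma)$ by $(\widetilde K_2,\lambda\sigma)$.

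Next, $\|A^*M\|_{\tr}=\tr(M^*AA^*M)^{1/2}$ is a seminorm in $A$ and a nondecreasing function of $AA^*$. The convexity assumption of \cite{JP} therefore makes $\|\sigma(s,\cdot)^*M\|_{\tr}$ or $\|\ts(s,\cdot)^*M\|_{\tr}$ convex. Jensen's inequality gives $(\mathcal S_\Lambda)$ and $(\mathcal D_\Lambda)$, using in the monotone cases the monotonicity assumed there.

\smallskip
\noindent$\bullet$ For finitely supported $\mu$, Lemma~\ref{lem:select} turns $(\mathcal S_\Lambda)$ into a Gaussian coupling of the kind introduced in \cite{JPmix}. Gu\'eant \cite{Gue} showed that, for two-point measures, such a coupling exists as soon as the one-dimensional projections are ordered. When $\ts=\sigma$, condition $(\mathcal S_{\{0\}})$ thus amounts to the convexity of $x\mapsto|\sigma(s,x)^*\xi|$ for every $\xi\in\R^d$. We shall not use this.

\begin{Example}[No convex intermediate coefficient]\label{ex:nointer}
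Let $d=q=2$, let $S(\rho)=\left(\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right)$, and set
\[
\sigma(x)=\operatorname{diag}(\cos x_1,\sin x_1),\qquad\ts(y)=S(\tfrac12\sin y_1)^{-1/2}.
\]
A positive definite matrix $A$ satisfies $A\ge e_ie_i^*$ if and only if $(A^{-1})_{ii}\le1$. Hence $\sigma\sigma^*(x)\le\ts\ts^*(y)$ for all $x,y$, and $(\mathcal S_\Lambda)$ holds. Suppose that $\sigma\sigma^*\le\kappa\kappa^*\le\ts\ts^*$, with $\kappa$ convex in the sense of \cite{JP}. The convex functions $|\kappa(\cdot)^*\xi|$ are bounded, so $A=\kappa\kappa^*$ is constant, and $A\ge\frac12I$. The matrices $A^{-1}-S(\pm\frac12)$ are positive semidefinite with nonpositive diagonal. Both must vanish, which is absurd. So no chain of applications of \cite{JP} compares these two equations.
\end{Example}

To state converses, we say that the equations are \emph{started at $s$} when their coefficients are multiplied by $\one_{[s,T]}$. An ordering \emph{always holds} if, for every $s\in[0,T)$ and all ordered initial values, the equations started at $s$ have solutions so ordered. Here the initial values are ordered by $\preceq_{icv}$ for the increasing orders, and by $\preceq_{cvx}$ otherwise. We shall assume:

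\smallskip
\noindent$(\mathcal N)$ The coefficients are continuous in $(t,x)$. For $0\le s<s'\le T$, neither $K_1$ nor $K_2$ vanishes almost everywhere on $\{(t,u):s<u<t<s'\}$.

\begin{Theorem}[Characterization of the convex ordering]\label{thm:iff}
Assume $\widetilde K_1=K_1$ and $(\mathcal N)$. Then $X\preceq_{cvx}Y$ always holds if and only if $b=\tb$ is affine in $x$ and
\begin{equation}\label{eq:env}
\|\sigma^*M\|_{\tr}\le\co\|\ts^*M\|_{\tr}\quad\text{on }[0,T]\times\R^d,\quad\text{for every }M\in\R^{d\times q}.
\end{equation}
If the coefficients do not depend on time, the ordering for $s=0$ already implies these conditions.
\end{Theorem}

\noindent$\rhd$ \emph{Completely positive kernels.} In the rest of this section $d=q=1$ and $K_1=\widetilde K_1=K_2=K$. We write $\K\phi(t)=\int_0^tK(t,s)\phi(s)\,ds$.

\begin{Definition}
The kernel $K$ is \emph{completely positive} if, for all constants $\lambda>0$, $c\ge0$ and every bounded Borel $\phi\ge0$, the solution $u$ of $u+\lambda\K u=c+\K\phi$ is nonnegative on $[0,T]$.
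\end{Definition}

For convolution kernels this is the notion of Cl\'ement and Nohel \cite{CN}. It is satisfied by completely monotone kernels \cite{CN}, hence by $(t-s)^{H-1/2}$ for $0<H\le\frac12$.

\begin{Theorem}[Ordering without convex or monotone coefficients]\label{thm:cp}
Let $K$ be completely positive. In each of the following cases, \eqref{eq:X} and \eqref{eq:Y} have solutions ordered as indicated.

\noindent$(a)$ If $b=\tb$ is affine in $x$, $|\sigma|\le|\ts|$ and $X_0\preceq_{cvx}Y_0$, then $X\preceq_{dir}Y$.

\noindent$(b)$ If $b\le\co\tb$, $|\sigma|\le|\ts|$ and $X_0\preceq_{icv}Y_0$, then $X\preceq_{idir}Y$.

\noindent$(c)$ If $b\le\co\tb$, $|\sigma|\le\co|\ts|$ and $X_0\preceq_{icv}Y_0$, then $X\preceq_{icv}Y$.
\end{Theorem}

The decreasing versions follow by a change of sign. Neither the assumption on the kernel nor those on the coefficients can be weakened.

\begin{Theorem}[Converse]\label{thm:conv}
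$(a)$ Let $b=\tb=0$. Suppose that $X_t\preceq_{cvx}Y_t$ for all $t$, whenever $\sigma=\ts:\R\to\R_+$ is Lipschitz and $X_0\preceq_{cvx}Y_0$ are bounded. Then $K$ is completely positive.

\noindent$(b)$ Let $K$ be completely positive and assume $(\mathcal N)$. Each ordering on the left always holds if and only if the two conditions on its right are satisfied:
\[
\begin{array}{l|ll}
X_t\preceq_{cvx}Y_t\text{ for all }t,\ \text{ or }\ X\preceq_{dir}Y\quad&\quad b=\tb\text{ affine in }x,&|\sigma|\le|\ts|\\[2pt]
X_t\preceq_{icv}Y_t\text{ for all }t,\ \text{ or }\ X\preceq_{idir}Y\quad&\quad b\le\co\tb,&|\sigma|\le|\ts|\\[2pt]
X\preceq_{cvx}Y&\quad b=\tb\text{ affine in }x,&|\sigma|\le\co|\ts|\\[2pt]
X\preceq_{icv}Y&\quad b\le\co\tb,&|\sigma|\le\co|\ts|
\end{array}
\]
\end{Theorem}

\begin{Example}[Failure for $H>\frac12$]
Let $K(t,s)=(t-s)^{H-1/2}$ with $H>\frac12$, $b=\tb=0$, $X_0=Y_0=0$ and $\tau=T/2$. Set
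\[
\sigma(t,x)=A\varepsilon^{-1/2}\one_{[\tau,\tau+\varepsilon]}(t)(1-|x|)^+,\qquad\ts(t,x)=\sigma(t,x)+\one_{[0,\tau)}(t).
\]
For $t\le\tau+\varepsilon$, the noise received after $\tau$ contributes $O(\varepsilon^{H-1/2})$ in $L^2$ to $X_t$ and $Y_t$. As $\varepsilon\to0$ we therefore have
\[
\E X_T^2\to A^2\tau^{2H-1},\qquad
\E Y_T^2\to\int_0^\tau(T-s)^{2H-1}ds+A^2\tau^{2H-1}\,\E\big[((1-|Y_\tau|)^+)^2\big].
\]
Here $Y_\tau$ is a nondegenerate Gaussian variable which does not depend on $A$ or $\varepsilon$. So $\E X_T^2>\E Y_T^2$ for large $A$ and small $\varepsilon$, although $0\le\sigma\le\ts$. By Theorem~\ref{thm:cp}, this kernel is not completely positive.
\end{Example}

\noindent{\bf Comments.}
$\bullet$ Lemma~\ref{lem:pos} and Section~\ref{sec:necK} also show that $K$ is completely positive if and only if the solution of $X_t=1+\int_0^tK(t,s)X_s\,dW_s$ is nonnegative. So the kernels for which the invariance of $\R_+$ is proved in \cite{Alf,AAS} are completely positive as soon as they satisfy $(\mathcal K)$.

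\smallskip
\noindent$\bullet$ Two cases are not settled here. We do not compare equations whose diffusion kernels are not proportional. For the monotone orders, we do not claim that the conditions of Theorem~\ref{thm:suff} are necessary; by Theorem~\ref{thm:cp}$(c)$, they are not when $d=1$ and the kernel is completely positive.

\subsection{Application to the rough Heston model}

Let $H\in(0,\frac12]$ and $v_0,\bar v,\lambda,\nu\ge0$. The variance process of the rough Heston model solves
\[
V^\nu_t=v_0+\int_0^t\frac{(t-s)^{H-1/2}}{\Gamma(H+\frac12)}\Big(\lambda(\bar v-V^\nu_s)\,ds+\nu\sqrt{(V^\nu_s)^+}\,dW_s\Big).
\]
Its diffusion coefficient is neither Lipschitz nor convex, so \cite{JP} does not apply.

\begin{Corollary}
If $\nu\le\nu'$, then $V^\nu\preceq_{dir}V^{\nu'}$. In particular, $\E\varphi(V_T^\nu)$ and $\E\varphi\big(\int_0^TV_t^\nu dt\big)$ are nondecreasing in $\nu$ for every convex $\varphi:\R\to\R$.
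\end{Corollary}

\begin{proof}
Let $V$ be any solution and $\varepsilon>0$. Then $V+\varepsilon$ solves the linear equation \eqref{eq:lin} below with $c=v_0+\varepsilon$ and
\[
\theta=\frac{\lambda(\bar v-V)}{V+\varepsilon}\one_{\{V>0\}},\qquad
a=\frac{\nu\sqrt V}{V+\varepsilon}\one_{\{V>0\}},\qquad
\phi=\lambda(\bar v-V)\one_{\{V\le0\}}.
\]
By Lemma~\ref{lem:pos}, $V\ge-\varepsilon$. Every solution is thus nonnegative, and nonnegative solutions are unique in law \cite[Theorem 6.1]{ALP}. Apply Theorem~\ref{thm:cp}$(a)$.
\end{proof}

\section{Convex and monotone convex ordering of the Euler schemes}\label{sec:coupling}

Fix $n$ and a coupling of $(X_0,Y_0)$. Let $B,B'$ be independent $q$-dimensional Brownian motions, independent of $(X_0,Y_0)$, and put
\[
\G_t=\sigma(X_0,\,B_s,\,s\le t),\qquad\F_t=\G_t\vee\sigma(Y_0,\,B'_s,\,s\le t).
\]
We drive $\bar X$ by $B$, and construct from $(B,B')$ the Brownian motion $W$ which drives $\bar Y$.

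\subsection{Choice of the correlation}

\begin{Lemma}\label{lem:select}
Assume $(\mathcal S_\Lambda)$. Let $U$ and $V$ be integrable, measurable with respect to $\G_{t_k}$ and $\F_{t_k}$ respectively, and such that $\E[V\mid\G_{t_k}]-U\in\Lambda$. There is a $\mathcal B(I_k)\otimes\F_{t_k}$-measurable family $(\Gamma_s)_{s\in I_k}$ of $q\times q$ contractions such that
\[
\E[\ts(s,V)\Gamma_s\mid\G_{t_k}]=\sigma(s,U)\qquad ds\otimes d\P\text{-a.e.}
\]
\end{Lemma}

\begin{proof}
The contraction-valued elements of $L^\infty(\mathcal B(I_k)\otimes\F_{t_k})$ form a weak$^*$ compact convex set. The map $\Gamma\mapsto\E[\ts(\cdot,V)\Gamma\mid\G_{t_k}]$ is continuous from the weak$^*$ topology to the weak topology of $L^1(\mathcal B(I_k)\otimes\G_{t_k})$. The image of this set is therefore closed and convex. By the Hahn--Banach theorem, it suffices to find, for each bounded $\mathcal B(I_k)\otimes\G_{t_k}$-measurable $M$ with values in $\R^{d\times q}$, a family $\Gamma$ such that
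\begin{equation}\label{eq:HB}
\E\int_{I_k}\tr\big(M_s^*\sigma(s,U)\big)\,ds\le\E\int_{I_k}\tr\big(M_s^*\ts(s,V)\Gamma_s\big)\,ds .
\end{equation}
Let $\Gamma_s$ be the partial isometry in the polar decomposition of $\ts(s,V)^*M_s$, which is a Borel function of this matrix. The integrand on the right is then $\|\ts(s,V)^*M_s\|_{\tr}$. The integrand on the left is at most $\|\sigma(s,U)^*M_s\|_{\tr}$. Since $U$ and the conditional law of $V$ given $\G_{t_k}$ almost surely form an admissible pair, \eqref{eq:HB} follows from $(\mathcal S_\Lambda)$.
\end{proof}

\subsection{Projection of the larger scheme}\label{sec:proj}

Assume $(\mathcal S_\Lambda)$. Suppose that $W$, and hence $\bar Y$, has been constructed on $[0,t_k]$. Choose an integrable $\G_{t_k}$-measurable vector $U_{t_k}$ such that
\begin{equation}\label{eq:U}
\E[\bar Y_{t_k}\mid\G_{t_k}]-U_{t_k}\in\Lambda .
\end{equation}
Apply Lemma~\ref{lem:select} to $U_{t_k}$ and $V=\bar Y_{t_k}$, and set
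\[
dW_s=\Gamma_s\,dB_s+(I-\Gamma_s\Gamma_s^*)^{1/2}dB'_s,\qquad s\in I_k .
\]
By L\'evy's theorem $W$ is an $(\F_t)$-Brownian motion, so $\bar Y$ has the law of the Euler scheme of \eqref{eq:Y}. We claim that $Z_t=\E[\bar Y_t\mid\G_T]$ satisfies, for $t\le t_{k+1}$,
\begin{equation}\label{eq:proj}
Z_t=\E[Y_0\mid X_0]+\int_0^t\widetilde K_1(t,s)\,\E[\tb(s,\bar Y_{\us})\mid\G_{\us}]\,ds+\int_0^tK_2(t,s)\sigma(s,U_{\us})\,dB_s .
\end{equation}
Indeed, the increments of $(B,B')$ after $t_j$ are independent of $\F_{t_j}$. Conditioning an $\F_{t_j}$-measurable variable on $\G_T$ is thus the same as conditioning it on $\G_{t_j}$. Moreover, if $v$ is $\mathcal B(I_j)\otimes\F_{t_j}$-measurable and $\E\|v\|_{L^2(I_j)}<\infty$, then
\[
\E\Big[\int_{I_j}v_s\,dB_s\Bigm|\G_T\Big]=\int_{I_j}\E[v_s\mid\G_{t_j}]\,dB_s,\qquad
\E\Big[\int_{I_j}v_s\,dB'_s\Bigm|\G_T\Big]=0 .
\]
This is clear for step functions of $s$. It extends because each term is continuous from the norm $\E\|v\|_{L^2(I_j)}$ to $L^1(\P)$. Summing over $j\le k$ and using Lemma~\ref{lem:select} gives \eqref{eq:proj}.

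\subsection{Proof of Theorem~\ref{thm:suff}}

Take Strassen's coupling of $(X_0,Y_0)$, and choose $U_{t_k}=\bar X_{t_k}$. Condition \eqref{eq:U} holds for $k=0$. If it holds up to rank $k$, the stochastic integrals in $Z$ and $\bar X$ coincide, so that for $t\le t_{k+1}$
\[
Z_t-\bar X_t=\E[Y_0\mid X_0]-X_0+\int_0^t\Big(\widetilde K_1(t,s)\,\E[\tb(s,\bar Y_{\us})\mid\G_{\us}]-K_1(t,s)b(s,\bar X_{\us})\Big)ds .
\]
The integrand lies in $\Lambda$, by $(\mathcal D_\Lambda)$ applied to $\bar X_{\us}$ and the conditional law of $\bar Y_{\us}$. Hence $Z_t-\bar X_t\in\Lambda$. In particular \eqref{eq:U} holds at rank $k+1$, and the construction continues up to $T$.

Since $\|\bar Y\|_{\sup}$ is integrable, $Z=\E[\bar Y\mid\G_T]$ exists as a $\mathcal C([0,T],\R^d)$-valued conditional expectation. For every test functional $F$ of the order $\preceq_\Lambda$, monotonicity and Jensen's inequality give
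\[
\E F(\bar X)\le\E F(Z)\le\E F(\bar Y).
\]
Proposition~\ref{prop:stab}$(b)$, applied along a common subsequence, yields the ordered solutions. \qed

\section{Completely positive kernels}\label{sec:cp}

In this section and the next, $d=1$ and $K$ is completely positive.

\subsection{Positivity of linear equations}

Let $W$ be a Brownian motion of any dimension, and let $\theta$ and $a$ be bounded progressive processes. Let $c\ge0$ be $\F_0$-measurable and $\phi$ be progressive, with $N_p:=\|c\|_p+\sup_s\|\phi_s\|_p<\infty$ for some $p\ge2$. Consider
\begin{equation}\label{eq:lin}
\eta_t=c+\K\phi(t)+\int_0^tK(t,s)\,\eta_s\,(\theta_s\,ds+a_s\cdot dW_s).
\end{equation}
By Picard iteration (see the appendix), it has a unique progressive solution which is bounded in $L^p$. Let $\bar\eta$ be the solution of the same equation with $\bar\eta_{\us}$ in place of $\eta_s$ in the integral.

\begin{Lemma}\label{lem:pos}
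$(a)$ If $\phi\ge0$, then $\eta_t\ge0$ almost surely, for every $t$.

\noindent$(b)$ There is a constant $C$, depending only on $K$, $T$, $p$ and the bounds on $\theta$ and $a$, such that
\[
\sup_t\|\bar\eta_t\|_p\le CN_p,\qquad
\sup_t\|\bar\eta_t^-\|_p\le C\Big(h^\vartheta N_p+\sup_s\|\phi_s^-\|_p\Big).
\]
\end{Lemma}

\begin{proof}
In $(a)$, we may assume by linearity that $c$ is deterministic.

\smallskip
\noindent{\sc Step 1} (\emph{deterministic coefficients}). Suppose that $\theta,a,\phi$ are deterministic and bounded. Write $a\cdot dW=|a|\,dB$ with $B$ a real Brownian motion. Then $\eta$ is a functional of $B$. Fix $t$ and $n$, and let $\Delta=(B_{t_{k+1}}-B_{t_k})_{k<n}$. For $z\in\R^n$ put
\[
\Phi(z)=\E\big[\eta_t\,e^{z\cdot\Delta-h|z|^2/2}\big],\qquad e_z=\sum_kz_k\one_{I_k}.
\]
By Girsanov's theorem, $\Phi(z)=y(t)$, where $y=c+\K\phi+\K((\theta+|a|e_z)y)$.

Fix $A>0$ and $\lambda>\sup|\theta|+A\sup|a|$. By complete positivity, $R=(I+\lambda\K)^{-1}\K$ is a positive operator and $y_0=(I+\lambda\K)^{-1}(c+\K\phi)\ge0$. The equation for $y$ reads $y=y_0+R(g_zy)$, where
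\[
g_z=(\lambda+\theta-A|a|)+\sum_k(z_k+A)\,|a|\one_{I_k}.
\]
For the weighted norm $\sup_te^{-\gamma t}|\cdot|$, the norm of $\K$ tends to $0$ as $\gamma\to\infty$, by \eqref{eq:weight}, and so does that of $R$. The Neumann series $y=\sum_{j\ge0}(Rg_z)^jy_0$ therefore converges for every $z$. It exhibits $\Phi$, on $(-A,\infty)^n$, as a convergent power series in the variables $z_k+A$ with nonnegative coefficients. As $A$ is arbitrary, $\Phi$ and all its partial derivatives are nonnegative on $\R^n$.

We now use the multivariate Bernstein theorem \cite[Section 4.2]{Boc}: a smooth function $f$ on $(0,\infty)^n$ with $(-1)^{|\alpha|}\partial^\alpha f\ge0$ for every multi-index $\alpha$ is the Laplace transform of a nonnegative measure on $\R_+^n$. It gives a measure $\nu\ge0$ with $\Phi(z)=\int e^{z\cdot\ell}\nu(d\ell)$ on $(-\infty,0)^n$. Set
\[
\rho(w)=\int\exp\Big(\frac{\ell\cdot w}{h}-\frac{|\ell|^2}{2h}\Big)\nu(d\ell)\ge0 .
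\]
A Gaussian computation shows that $\E[\rho(\Delta)e^{z\cdot\Delta-h|z|^2/2}]=\Phi(z)$ on this open set. By the injectivity of the Laplace transform, $\E[\eta_t\mid\Delta]=\rho(\Delta)\ge0$. Letting $n\to\infty$ along the powers of $2$, we get $\eta_t\ge0$ by martingale convergence.

\smallskip
\noindent{\sc Step 2} (\emph{elementary coefficients}). Suppose that $(\theta,a,\phi)$ is constant on each interval $(s_i,s_{i+1}]$ of a partition, with an $\F_{s_i}$-measurable value lying in a finite set. Fix one of its finitely many paths, and let $\eta'$ be the solution for this deterministic path. Let $\tau$ be the first $s_i$ at which the value for $(s_i,s_{i+1}]$ departs from the path, and $\tau=T$ if there is none. This is a stopping time. By the local property of stochastic integrals, $D_t=(\eta_t-\eta'_t)\one_{\{t\le\tau\}}$ satisfies
\[
D_t=\one_{\{t\le\tau\}}\int_0^tK(t,s)D_s(\theta_s\,ds+a_s\cdot dW_s).
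\]
Hence $D=0$, by \eqref{eq:est} and Gronwall's lemma \eqref{eq:gron}. So $\eta_t=\eta_t'\ge0$ on $\{\tau=T\}$. These events cover the probability space as the path varies.

\smallskip
\noindent{\sc Step 3} (\emph{general coefficients}). Let $\eta^j$ correspond to $(\theta^j,a^j,\phi^j)$, with $\theta^j$ and $a^j$ uniformly bounded. By \eqref{eq:est} and \eqref{eq:gron},
\[
\sup_t\|\eta_t-\eta^j_t\|_2^2\le C\sup_t\int_0^t(K+K^2)(t,s)\;\E\big[\eta_s^2\big(|\theta_s-\theta_s^j|^2+|a_s-a_s^j|^2\big)+|\phi_s-\phi_s^j|^2\big]\,ds .
\]
By $(\mathcal K)$ and H\"older's inequality, this tends to $0$ if the expectation is bounded and tends to $0$ in $ds$-measure. We may thus first truncate $\phi$, and then approximate $(\theta,a,\phi)$ by uniformly bounded elementary processes. This proves $(a)$.

\smallskip
\noindent{\sc Step 4} (\emph{the scheme}). By \eqref{eq:est} and \eqref{eq:gron}, $\|\eta_t\|_p+\|\bar\eta_t\|_p\le CN_p$ and $\|\eta_s-\eta_{\us}\|_p\le Ch^\vartheta N_p$. The same two tools, applied to $\eta-\bar\eta$, then give $\|\eta_t-\bar\eta_t\|_p\le Ch^\vartheta N_p$. Replacing $\phi$ by $\phi^+$ changes $\eta_t$ by at most $C\sup_s\|\phi_s^-\|_p$ in $L^p$, and makes it nonnegative. This proves $(b)$.
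\end{proof}

\begin{Corollary}[Pathwise comparison]\label{cor:comp}
Let $X$ and $X'$ solve equations with kernel $K$, Lipschitz coefficients, the same diffusion coefficient and the same Brownian motion. If their drifts satisfy $b\le b'$ and their initial values are bounded with $X_0\le X_0'$, then $X\le X'$.
\end{Corollary}

\begin{proof}
The difference $X'-X$ solves \eqref{eq:lin} with $c=X_0'-X_0$ and $\phi_s=(b'-b)(s,X_s)$. The processes $\theta$ and $a$ are the difference quotients of $b'$ and of the diffusion coefficient between $X_s$ and $X_s'$.
\end{proof}

\subsection{Backward propagation of directional convexity}\label{sec:back}

Let $\beta(t,x)$ and $\sigma(t,x)$ be real coefficients which are smooth in $x$, with bounded $x$-derivatives of every positive order. Assume that $\sigma$ and $\beta(\cdot,0)$ are bounded and that $\beta$ is convex in $x$. Primes denote $x$-derivatives. Let
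\begin{equation}\label{eq:F}
F(w)=f\big(w(0),w(T/m),\dots,w(T)\big),
\end{equation}
where $f$ is smooth, its derivatives of positive order are bounded, and all its second partial derivatives are nonnegative. Assume that $\beta$ is affine in $x$ or that $f$ is nondecreasing.

Take for $n$ a multiple of $m$, and identify a curve $g$ with its values on the grid. Like the companion processes of \cite{JP}, whole curves serve as Markovian states. Set
\[
\Theta_k(g)=g+\int_{I_k}K(\cdot,s)\big(\beta(s,g(t_k))\,ds+\sigma(s,g(t_k))\,dW_s\big),\qquad
V_n=F,\quad V_k(g)=\E V_{k+1}(\Theta_k(g)).
\]
Then $V_k(g)=\E F(\bar X)$, where
\begin{equation}\label{eq:kg}
\bar X_t=g(t)+\int_{t_k}^TK(t,s)\big(\beta(s,\bar X_{\us})\,ds+\sigma(s,\bar X_{\us})\,dW_s\big).
\end{equation}
By backward induction, $V_k$ is of class $C^2$ with bounded first and second derivatives.

\begin{Proposition}\label{prop:hess}
There is a constant $C$, independent of $n$, $k$ and $g$, such that
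\[
D^2V_k(g)[\psi,\psi]\ge-Ch^\vartheta
\]
for every $\psi=c+\K\phi$ with $c\in[0,1]$ and $\phi:[0,T]\to[0,1]$ Borel.
\end{Proposition}

\begin{proof}
Consider first a single step, from a curve $g$ at time $t_j$. The coefficients are evaluated at $(s,g(t_j))$, and the derivatives of $V_{j+1}$ at $\Theta_j(g)$. For a curve $u$, put
\[
u^+=u+u(t_j)\int_{I_j}K(\cdot,s)(\beta'ds+\sigma'dW_s).
\]
The chain rule gives $DV_j[u]=\E\,DV_{j+1}[u^+]$ and
\[
D^2V_j[u,v]=\E\,D^2V_{j+1}[u^+,v^+]+u(t_j)v(t_j)\,\E\,DV_{j+1}\Big[\int_{I_j}K(\cdot,s)(\beta''ds+\sigma''dW_s)\Big].
\]
Let $W'$ be a Brownian motion independent of $W$, and set $\xi^1=\int_{I_j}K(\cdot,s)\,dW_s'$ and $\xi^2=\int_{I_j}K(\cdot,s)\sigma\sigma''dW'_s$. By Gaussian integration by parts,
\begin{align*}
\E\,DV_{j+1}\Big[\int_{I_j}K(\cdot,s)\sigma''dW_s\Big]
&=\sum_{i,l}\E[\partial_{il}V_{j+1}]\int_{I_j}K(t_i,s)K(t_l,s)\,\sigma\sigma''\,ds\\
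&=\E\,D^2V_{j+1}[\xi^1,\xi^2].
\end{align*}
Since $\xi^1$ and $\xi^2$ are centered and independent of $W$, we obtain
\begin{equation}\label{eq:onestep}
\begin{aligned}
D^2V_j[u,v]={}&\E\,D^2V_{j+1}\big[u^++u(t_j)\xi^1,\;v^++v(t_j)\xi^2\big]\\
&+u(t_j)v(t_j)\,\E\,DV_{j+1}\Big[\int_{I_j}K(\cdot,s)\beta''ds\Big].
\end{aligned}
\end{equation}

Now let $\bar X$ be given by \eqref{eq:kg}, evaluate the coefficients at $(s,\bar X_{\us})$, and define
\begin{align*}
\bar\eta^1_t&=\psi(t)+\int_{t_k}^TK(t,s)\,\bar\eta^1_{\us}\,(\beta'ds+\sigma'dW_s+dW'_s),\\
\bar\eta^2_t&=\psi(t)+\int_{t_k}^TK(t,s)\,\bar\eta^2_{\us}\,(\beta'ds+\sigma'dW_s+\sigma\sigma''dW'_s),\\
\bar\eta^3_t&=\int_{t_k}^TK(t,s)\,\beta''\bar\eta^1_{\us}\bar\eta^2_{\us}\,ds+\int_{t_k}^TK(t,s)\,\bar\eta^3_{\us}\,(\beta'ds+\sigma'dW_s).
\end{align*}
A superscript $(j)$ will indicate that the integrals are stopped at $t_j$. This does not change the values of the curves at $t_j$. By \eqref{eq:onestep} and the formula for $DV_j$, the expectation of
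\[
D^2V_j(\bar X^{(j)})\big[\bar\eta^{1,(j)},\bar\eta^{2,(j)}\big]+DV_j(\bar X^{(j)})\big[\bar\eta^{3,(j)}\big]
\]
does not depend on $j\in\{k,\dots,n\}$. Comparing $j=k$ with $j=n$ gives
\begin{equation}\label{eq:replica}
D^2V_k(g)[\psi,\psi]=\E\,D^2F(\bar X)[\bar\eta^1,\bar\eta^2]+\E\,DF(\bar X)[\bar\eta^3].
\end{equation}

Apply Lemma~\ref{lem:pos}$(b)$, with coefficients set to zero before $t_k$. For $i=1,2$ it gives $\|\bar\eta^i_t\|_4\le C$ and $\|(\bar\eta_t^i)^-\|_4\le Ch^\vartheta$. Since $(xy)^-\le x^-|y|+|x|y^-$, we have
\[
\|\bar\eta^1_t\bar\eta^2_{t'}\|_2\le C,\qquad\|(\bar\eta^1_t\bar\eta^2_{t'})^-\|_2\le Ch^\vartheta\qquad\text{for all }t,t'.
\]
The second partial derivatives of $f$ are bounded and nonnegative, so the first term in \eqref{eq:replica} is at least $-Ch^\vartheta$. If $\beta$ is affine, the second term vanishes. Otherwise $f$ is nondecreasing. As $\beta''\ge0$, Lemma~\ref{lem:pos}$(b)$ then gives $\|(\bar\eta^3_t)^-\|_2\le Ch^\vartheta$, and the second term is also at least $-Ch^\vartheta$.
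\end{proof}

\section{From the schemes to the equations: proof of Theorem~\ref{thm:cp}}\label{sec:limit}

\noindent{\sc Step 1} (\emph{reduction to smooth data}). Multiplying $dW$ by a sign, we may assume that $\sigma,\ts\ge0$. Let $\beta=\co\tb$, so that $b\le\beta\le\tb$. This function is convex in $x$ with linear growth, hence Lipschitz in $x$. Extend all coefficients by zero for $t\notin[0,T]$, and let $\rho_j\ge0$ be smooth mollifiers in $(t,x)$ with shrinking compact supports. For $g\ge0$ put $g^{[j]}=(g\wedge j)*\rho_j$. Define
\[
\beta_j=\beta*\rho_j,\qquad b_j=\beta_j-(\beta-b)^{[j]},\qquad\tb_j=\beta_j+(\tb-\beta)^{[j]},\qquad\sigma_j=\sigma^{[j]}.
\]
In cases $(a)$ and $(b)$, set $\varsigma_j=\big(\sqrt{\ts^2-\sigma^2}\,\big)^{[j]}$ and $\ts_j=(\sigma_j^2+\varsigma_j^2)^{1/2}$. In case $(c)$, set $\kappa=\co\ts$ and $\ts_j=\kappa*\rho_j+(\ts-\kappa)^{[j]}$. Then $\sigma_j\le\kappa*\rho_j\le\ts_j$, and the middle function is convex in $x$. The new coefficients are Lipschitz in $x$, satisfy the hypotheses of the theorem, and converge as required in Proposition~\ref{prop:stab}$(b)$.

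For the initial values, take Strassen's coupling and put $D=\E[Y_0\mid X_0]-X_0\ge0$, which is zero in case $(a)$. The variables
\[
Y_0^j=Y_0\one_{\{|Y_0|\le j\}},\qquad X_0^j=\E[Y_0^j\mid X_0]-D\wedge j
\]
are bounded, ordered, and converge in $L^1$. By Proposition~\ref{prop:stab}$(b)$ it suffices to treat the approximating data, and we drop the index $j$.

It also suffices to consider functionals of the form \eqref{eq:F}, with $f$ smooth and with bounded derivatives of positive order. Indeed, piecewise affine interpolation is a positive linear operator, so composing with it preserves each class of test functionals, as does mollification. For a Lipschitz functional, the resulting expectations converge by dominated convergence.

\smallskip
\noindent{\sc Step 2} (\emph{initial values, cases $(a)$ and $(b)$}). We are in the setting of Section~\ref{sec:back}. Let $X^\xi$ be the solution with coefficients $(\beta,\sigma)$ and bounded initial value $\xi$. By Proposition~\ref{prop:stab}, $u(x)=\E F(X^x)$ is the limit of $V_0(x\one)$ as $n\to\infty$, and $\E F(X^\xi)=\E u(\xi)$. Proposition~\ref{prop:hess} with $\psi=1$ shows that $u$ is convex. In case $(b)$, it is nondecreasing by Corollary~\ref{cor:comp}. Hence
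\begin{equation}\label{eq:init}
\E F(X^{X_0})\le\E F(X^{Y_0}).
\end{equation}

\smallskip
\noindent{\sc Step 3} (\emph{adding noise, cases $(a)$ and $(b)$}). Let $B$ be a Brownian motion independent of $(Y_0,W)$, let $(\F_t)$ be the filtration generated by $(Y_0,W,B)$, and let
\[
Y'_t=Y_0+\int_0^tK(t,s)\big(\beta(s,Y'_s)\,ds+\sigma(s,Y'_s)\,dW_s+\varsigma(s,Y'_s)\,dB_s\big).
\]
This is a solution of the equation with coefficients $(\beta,\ts)$. We show that
\begin{equation}\label{eq:noise}
\E F(X^{Y_0})\le\E F(Y').
\end{equation}
The idea is to replace the additional noise by centered random drifts on a coarse grid. Let $\delta=T/N$, $J_i=[i\delta,(i+1)\delta)$ and $\psi_i=\K\one_{J_i}$. Choose $n=n(N)$, a multiple of $mN$, so large that $h^\vartheta N^2\to0$ as $N\to\infty$. For $0\le j\le N$, define recursively
\begin{align*}
\bar Y^j_t&=Y_0+\sum_{i<j}z_i\psi_i(t)+\int_0^tK(t,s)\big(\beta(s,\bar Y^j_{\us})\,ds+\sigma(s,\bar Y^j_{\us})\,dW_s\big),\\
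z_i&=\delta^{-1}\varsigma(i\delta,\bar Y^i_{i\delta})\,(B_{(i+1)\delta}-B_{i\delta}).
\end{align*}
Since $\psi_i$ vanishes on $[0,i\delta]$, the processes $\bar Y^j$ with $j\ge i$ coincide on this interval.

Let $t_k=j\delta$, and let $g$ be the $\F_{j\delta}$-measurable curve obtained by stopping at $t_k$ the integral which defines $\bar Y^j$. Then
\[
\E F(\bar Y^j)=\E V_k(g),\qquad\E F(\bar Y^{j+1})=\E V_k(g+z_j\psi_j).
\]
We have $\E[z_j\mid\F_{j\delta}]=0$ and $\E z_j^2\le C/\delta$. Taylor's formula and Proposition~\ref{prop:hess} thus give $\E F(\bar Y^{j+1})\ge\E F(\bar Y^j)-Ch^\vartheta/\delta$. Summing over $j$,
\begin{equation}\label{eq:sum}
\E F(\bar Y^N)\ge\E F(\bar Y^0)-Ch^\vartheta N^2 .
\end{equation}

Now $\bar Y^0$ is the Euler scheme of $X^{Y_0}$, so $\E F(\bar Y^0)\to\E F(X^{Y_0})$. It remains to find the limit of $\bar Y^N$. Let $K^\delta(t,\cdot)$ be obtained by averaging $K(t,\cdot)$ over each $J_i$, and let $\hat s=i\delta$ on $J_i$. Then
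\[
\sum_{i<N}z_i\psi_i(t)=\int_0^TK^\delta(t,s)\,\varsigma(\hat s,\bar Y^N_{\hat s})\,dB_s ,
\]
with an $(\F_s)$-adapted integrand. By $(\mathcal K)$, the set $\{K(t,\cdot):t\le T\}$ is compact in $L^2(0,T)$. Hence $\varepsilon_N=\sup_t\|K^\delta(t,\cdot)-K(t,\cdot)\|_{L^2}$ tends to $0$.

Put $e(t)=\sup_{s\le t}\|\bar Y^N_s-Y'_s\|_2^2$. To estimate it, we use It\^o's isometry in the filtration $\F_t\vee\sigma(B)$ for the $dW$ integrals, and in $\F_t$ for the $dB$ integrals. The function $\varsigma$ is bounded and Lipschitz in $(t,x)$. Also $\|Y'_t-Y'_s\|_2\le C|t-s|^\vartheta$, and $\int_{J_i}K^\delta(t,s)^2ds\le\int_{J_i}K(t,s)^2ds$. Therefore
\[
\|\bar Y^N_t-Y'_t\|_2^2\le C\Big(\delta^{2\vartheta}+\varepsilon_N^2+\int_0^tK(t,s)^2e(s)\,ds\Big).
\]
By \eqref{eq:gron}, $e(T)\to0$, so $\E F(\bar Y^N)\to\E F(Y')$. Now \eqref{eq:noise} follows from \eqref{eq:sum}.

\smallskip
\noindent{\sc Step 4} (\emph{drifts, cases $(a)$ and $(b)$}). In case $(a)$, $b=\beta=\tb$, and \eqref{eq:init} and \eqref{eq:noise} give the result. In case $(b)$, realize $Y$ with the same two noises as $Y'$ and with drift $\tb$. Corollary~\ref{cor:comp} gives $X\le X^{X_0}$ and $Y'\le Y$. As $F$ is nondecreasing, $\E F(X)\le\E F(Y)$.

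\smallskip
\noindent{\sc Step 5} (\emph{case $(c)$}). Here $f$ is convex and nondecreasing, and $(\mathcal S_{\{0\}})$ holds. Couple the initial values so that $\E[Y_0\mid X_0]\ge X_0$. Run the construction of Section~\ref{sec:proj} with $\Lambda=\{0\}$ and $U_{t_k}=Z_{t_k}$. Then \eqref{eq:proj} becomes
\[
Z_t=Z_0+\int_0^tK(t,s)\big((b(s,Z_{\us})+\phi_s)\,ds+\sigma(s,Z_{\us})\,dB_s\big),\qquad
\phi_s=\E[\tb(s,\bar Y_{\us})\mid\G_{\us}]-b(s,Z_{\us}).
\]
The process $\phi$ is bounded in $L^2$ uniformly in $n$. It is nonnegative by Jensen's inequality, since $b\le\beta\le\tb$ with $\beta$ convex. Let $\bar X$ be driven by $B$. Then $Z-\bar X$ is the scheme $\bar\eta$ of Lemma~\ref{lem:pos}, with $c=Z_0-X_0\ge0$ and with the difference quotients of $b$ and $\sigma$ as coefficients. Hence $\|(Z_t-\bar X_t)^-\|_2\le Ch^\vartheta$, and
\[
\E F(\bar X)\le\E F(Z)+Ch^\vartheta\le\E F(\bar Y)+Ch^\vartheta .
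\]
Letting $n\to\infty$ completes the proof. \qed

\section{Necessity of the conditions}\label{sec:nec}

\subsection{Proof of Theorem~\ref{thm:iff}}\label{sec:necC}

By Jensen's inequality, \eqref{eq:env} implies $(\mathcal S_{\{0\}})$. Sufficiency is therefore a case of Theorem~\ref{thm:suff}, whose hypotheses are preserved when the equations are started at $s$.

Conversely, let $\mu$ be finitely supported with mean $x$. Let $X\preceq_{cvx}Y$ be solutions started at $s$ from $X_0=x$ and $Y_0\sim\mu$. By continuity and Proposition~\ref{prop:stab}$(a)$, the coefficients evaluated along these solutions are $L^2$-continuous at time $s$.

\smallskip
\noindent{\sc Step 1} (\emph{the drift}). We have
\[
\E Y_t-\E X_t=\int_s^tK_1(t,u)\,\E\big[\tb(u,Y_u)-b(u,X_u)\big]\,du .
\]
By $(\mathcal N)$, $\int_s^tK_1(t,u)\,du>0$ along a sequence $t\downarrow s$. Along this sequence,
\begin{equation}\label{eq:drift}
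\frac{\E Y_t-\E X_t}{\int_s^tK_1(t,u)\,du}\longrightarrow\int\tb(s,y)\,\mu(dy)-b(s,x).
\end{equation}
The left-hand side is zero. Taking $\mu=\delta_x$, and then a general $\mu$, shows that $b(s,\cdot)=\tb(s,\cdot)$ is affine. This holds for every $s$.

\smallskip
\noindent{\sc Step 2} (\emph{the diffusion coefficient}). Fix $m\ge1$ and $\varepsilon\in(0,T-s)$. For a bounded function $\phi$ supported in $[s,s+\varepsilon]$, let $\phi^\sharp(u)=\int_u^TK_2(t,u)\phi(t)\,dt$ for $u\ge s$. Split $[s,s+\varepsilon]$ into $m$ intervals. If $\phi$ is the indicator of one of them, then $\phi^\sharp$ vanishes to its right and, by $(\mathcal N)$, does not vanish almost everywhere on it. These $m$ functions $\phi^\sharp$ are thus linearly independent. By orthonormalization, there are $\phi_1,\dots,\phi_m$ such that $\phi_1^\sharp,\dots,\phi_m^\sharp$ are orthonormal in $L^2(s,s+\varepsilon)$.

For a path $w$, let $\Xi(w)$ be the $d\times m$ matrix with columns
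\[
\int_s^T\phi_i(t)\Big(w(t)-w(s)-\int_s^tK_1(t,u)b(u,w(u))\,du\Big)dt .
\]
By Step 1, $\Xi$ is affine and continuous. Hence $w\mapsto\|\Xi(w)^*M\|_{\tr}$ is convex and Lipschitz. By the stochastic Fubini theorem, the columns of $\Xi(Y)$ are $\int_s^{s+\varepsilon}\phi_i^\sharp(u)\ts(u,Y_u)\,dW_u$.

Let $G$ be the $q\times m$ matrix with columns $\int\phi_i^\sharp\,dW$. Its entries are independent standard Gaussian variables, independent of $Y_0$, and
\[
\|\Xi(Y)-\ts(s,Y_0)G\|_2\le\sqrt m\sup_{s\le u\le s+\varepsilon}\|\ts(u,Y_u)-\ts(s,Y_0)\|_2\longrightarrow0\qquad(\varepsilon\to0).
\]
The same holds for $X$. Therefore
\[
\E\|G^*\sigma(s,x)^*M\|_{\tr}\le\int\E\|G^*\ts(s,y)^*M\|_{\tr}\,\mu(dy).
\]
For a fixed matrix $A$, the law of large numbers gives
\[
m^{-1/2}\|G^*A\|_{\tr}=\tr\Big(A^*\frac{GG^*}{m}A\Big)^{1/2}\longrightarrow\|A\|_{\tr}\quad\text{in }L^1\qquad(m\to\infty).
\]
So $\|\sigma(s,x)^*M\|_{\tr}\le\int\|\ts(s,y)^*M\|_{\tr}\,\mu(dy)$ for $s<T$, and for $s=T$ by continuity. This is \eqref{eq:env}. If the coefficients do not depend on time, both steps need only $s=0$. \qed

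\subsection{Proof of Theorem~\ref{thm:conv}}\label{sec:necK}

\noindent$(a)$ {\sc Step 1} (\emph{positivity of a linear equation}). Take $\sigma_N(x)=\min(x,2N-x)^+$, $X_0=1$, and $Y_0\in\{0,2N\}$ with mean $1$. Since $\sigma_N(Y_0)=0$, the process $Y$ is constant. Testing with $x\mapsto x^-$ shows that $X_t\ge0$. Let $N\to\infty$. Proposition~\ref{prop:stab}$(b)$ yields a nonnegative solution of
\[
X_t=1+\int_0^tK(t,s)X_s\,dW_s .
\]
Let $\theta$ be a bounded Borel function. Under the equivalent probability for which $W-\int_0^\cdot\theta_s\,ds$ is a Brownian motion, the mean of $X$ solves $y_\theta=1+\K(\theta y_\theta)$. Hence $y_\theta\ge0$ for every such $\theta$.

\smallskip
\noindent{\sc Step 2} (\emph{a maximum principle}). Let $u+\lambda\K u=c+\K\phi$ with $c\ge0$ and $\phi\ge0$. Then $u=c+\K v$ with $v=\phi-\lambda u$, and $u$ is continuous with $u(0)=c$. Suppose that $\min u<-\varepsilon<0$, and let $\tau=\inf\{t:u(t)<-\varepsilon\}<T$.

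Put $w=c+\K(v\one_{[0,\tau]})$. On $[0,\tau]$ we have $w=u\ge-\varepsilon$. For $\varepsilon'>\varepsilon$, let $\theta=v/(w+\varepsilon')$ on $[0,\tau]$ and $\theta=0$ afterwards. This function is bounded, and $w+\varepsilon'=(c+\varepsilon')y_\theta\ge0$. Hence $w\ge-\varepsilon$ on the whole of $[0,T]$.

Since $u(\tau)=-\varepsilon$, we have $u<0$, and so $v\ge0$, on some interval $[\tau,\tau']$ with $\tau'>\tau$. On this interval $u=w+\K(v\one_{(\tau,T]})\ge-\varepsilon$, which contradicts the definition of $\tau$. Thus $u\ge0$.

\medskip
\noindent$(b)$ The third line is Theorem~\ref{thm:iff}. In the other lines, sufficiency is Theorem~\ref{thm:cp}. For necessity, take ordered solutions started at $s$ from $X_0=x$ and $Y_0\sim\mu$, as in Section~\ref{sec:necC}. The left-hand side of \eqref{eq:drift} is zero for the convex orders and nonnegative for the increasing ones. This gives the conditions on the drifts.

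Let $\ell_t=\|K(t,\cdot)\|_{L^2(s,t)}$, which is positive along a sequence $t\downarrow s$. Since $\int_s^tK(t,u)\,du\le\sqrt{t-s}\;\ell_t$, the drift is negligible at the scale $\ell_t$. Along this sequence,
\[
\frac{\E\max(Y_s,Y_t)-x}{\ell_t}=\frac{\E(Y_t-Y_0)^+}{\ell_t}\longrightarrow\frac1{\sqrt{2\pi}}\int|\ts(s,y)|\,\mu(dy).
\]
The corresponding limit for $X$ is $|\sigma(s,x)|/\sqrt{2\pi}$. The functional $\max(w(s),w(t))$ is convex and nondecreasing, so $X\preceq_{icv}Y$ forces $|\sigma|\le\co|\ts|$. For $\mu=\delta_x$, the test reduces to the function $\max(x,\cdot)$ of the marginal at time $t$. The ordering of the marginals therefore forces $|\sigma|\le|\ts|$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AAS} E. Abi Jaber, A. Alfonsi and G. Szulda. Weak solutions of stochastic Volterra equations in convex domains with general kernels. arXiv:2506.04911.
\bibitem{ALP} E. Abi Jaber, M. Larsson and S. Pulido. Affine Volterra processes. \emph{Ann. Appl. Probab.} 29 (2019), 3155--3200.
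\bibitem{Alf} A. Alfonsi. Nonnegativity preserving convolution kernels. Application to stochastic Volterra equations in closed convex domains and their approximation. arXiv:2302.07758.
\bibitem{BLU} J. Backhoff, A. Ley and C. Unterberger. On propagation of (strong-)convexity by real martingale diffusions. arXiv:2612.05905.
\bibitem{Boc} S. Bochner. \emph{Harmonic Analysis and the Theory of Probability}. University of California Press, 1955.
\bibitem{CF} O. Ca\~nadas and M. Friesen. Comparison principles for stochastic Volterra equations. arXiv:2403.15801.
\bibitem{CK} L. Chen and K. Kim. Stochastic comparisons for stochastic heat equation. arXiv:1912.05350.
\bibitem{CN} Ph. Cl\'ement and J. A. Nohel. Asymptotic behavior of solutions of nonlinear Volterra equations with completely positive kernels. \emph{SIAM J. Math. Anal.} 12 (1981), 514--535.
\bibitem{CFG} J. T. Cox, K. Fleischmann and A. Greven. Comparison of interacting diffusions and an application to their ergodic theory. \emph{Probab. Theory Related Fields} 105 (1996), 513--528.
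\bibitem{EJS} N. El Karoui, M. Jeanblanc-Picqu\'e and S. Shreve. Robustness of the Black and Scholes formula. \emph{Math. Finance} 8 (1998), 93--126.
\bibitem{Gue} O. Gu\'eant. Convex order beyond dimension one: projection tests, counterexamples and Gaussian mixtures. arXiv:2610.07404.
\bibitem{Haj} B. Hajek. Mean stochastic comparison of diffusions. \emph{Z. Wahrsch. Verw. Gebiete} 68 (1985), 315--329.
\bibitem{Hob} D. Hobson. Volatility misspecification, option pricing and superreplication via coupling. \emph{Ann. Appl. Probab.} 8 (1998), 193--205.
\bibitem{JP} B. Jourdain and G. Pag\`es. Convex ordering for stochastic Volterra equations and their Euler schemes. arXiv:2211.10186.
\bibitem{JP1d} B. Jourdain and G. Pag\`es. Convex ordering of solutions to one-dimensional SDEs. arXiv:2312.09779.
\bibitem{JPmix} B. Jourdain and G. Pag\`es. Convex comparison of Gaussian mixtures. arXiv:2410.07958.
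\bibitem{LP} Y. Liu and G. Pag\`es. Functional convex order for the scaled McKean--Vlasov processes. arXiv:2005.03154.
\bibitem{Pag} G. Pag\`es. Convex order for path-dependent derivatives: a dynamic programming approach. arXiv:1407.6348.
\bibitem{SS} A. Schied and M. Stadje. Robustness of delta hedging for path-dependent options in local volatility models. \emph{J. Appl. Probab.} 44 (2007), 865--879.
\bibitem{ShSh} M. Shaked and J. G. Shanthikumar. \emph{Stochastic Orders}. Springer, 2007.
\bibitem{Str} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36 (1965), 423--439.
\bibitem{Zha} X. Zhang. Stochastic Volterra equations in Banach spaces and stochastic partial differential equation. \emph{J. Funct. Anal.} 258 (2010), 1361--1425.
\end{thebibliography}

\appendix
\section{Estimates and proof of Proposition~\ref{prop:stab}}

\noindent$\rhd$ \emph{Basic estimates.} Put $\widehat K=K_1+K_2^2$. For progressive processes $u$ and $v$, let
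\[
J_t=\int_0^tK_1(t,s)u_s\,ds+\int_0^tK_2(t,s)v_s\,dW_s .
\]
For $p\ge2$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{eq:est}
\begin{aligned}
\|J_t\|_p^2&\le C\int_0^t\widehat K(t,s)\big(\|u_s\|_p^2+\|v_s\|_p^2\big)\,ds,\\
\|J_t-J_{t'}\|_p&\le C|t-t'|^\vartheta\sup_s\big(\|u_s\|_p+\|v_s\|_p\big).
\end{aligned}
\end{equation}
By $(\mathcal K)$ and H\"older's inequality,
\begin{equation}\label{eq:weight}
\sup_t\int_0^t\widehat K(t,s)e^{-\gamma(t-s)}ds\longrightarrow0\qquad(\gamma\to\infty).
\end{equation}
With the weight $e^{-\gamma t}$ and $\gamma$ large, the Picard maps of the linear equations in this paper are therefore strict contractions. The same weight gives Gronwall's lemma: for a bounded function $g\ge0$ and a constant $A\ge0$,
\begin{equation}\label{eq:gron}
g(t)\le A+C\int_0^t\widehat K(t,s)\sup_{s'\le s}g(s')\,ds\ \text{ for all }t\quad\Longrightarrow\quad\sup g\le C'A,
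\end{equation}
where $C'$ depends only on $C$, $T$ and the kernels.

\medskip
\noindent$\rhd$ \emph{Moments.} Let $\chi=X/(1+|X_0|)$, and work under $\P(\cdot\mid E)$ for an event $E\in\F_0$ of positive probability. Then $|\chi_0|\le1$ and $\chi=\chi_0+J$, where $|u_s|+|v_s|\le2L(1+|\chi_{s'}|)$ with $s'=s$ or $s'=\us$.

For a scheme, the moments of $\chi$ are finite by induction on the grid. For a solution, we localize by considering $\chi_t\one_{\{t\le\tau\}}$, where $\tau$ is the exit time of $\chi$ from a large ball. In both cases \eqref{eq:est} and \eqref{eq:gron}, with Fatou's lemma, give $\|\chi_t\|_p\le C$ and then $\|\chi_t-\chi_{t'}\|_p\le C|t-t'|^\vartheta$ for every $p\ge2$. By Kolmogorov's criterion, the schemes have continuous versions, and
\begin{equation}\label{eq:hold}
\E\big[\|\chi\|_{\alpha}^p\mid\F_0\big]\le C,
\end{equation}
where $\|\cdot\|_\alpha$ is the H\"older norm of order $\alpha=\vartheta/2$, including the supremum norm. This proves $(a)$.

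\medskip
\noindent$\rhd$ \emph{Compactness.} In the setting of $(b)$, the bound \eqref{eq:hold} shows that $(X^n)$ is tight. For all $A,R>0$ it also gives
\[
\E\big[\|X^n\|_{\sup}\one_{\{\|X^n\|_{\sup}>R\}}\big]\le C\,\E\big[(1+|X_0^n|)\one_{\{|X_0^n|>A\}}\big]+\frac{C(1+A)^2}{R}.
\]
Hence the variables $\|X^n\|_{\sup}$ are uniformly integrable. Let $W^n$ drive $X^n$, and pass to a subsequence along which $(X^n,W^n)$ converges in law to some $(X,W)$. Expectations of Lipschitz functionals then converge. The independence of the Brownian increments from the past is preserved in the limit, so $W$ is a Brownian motion in the filtration of $(X,W)$.

\medskip
\noindent$\rhd$ \emph{Identification of the limit.} Fix $t$. For each $R$, the map $s\mapsto K_2(t,s)\sigma(s,\cdot)$ is square integrable with values in the space of continuous functions on $\{|x|\le R\}$. Approximate it in this sense by a function $H(s,x)$ which is a right-continuous step function of $s$, and is bounded and continuous in $x$. For a partition $(s_j)$ refining the steps of $H$, set
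\[
S(w,w')=\sum_jH(s_j,w(s_j))\big(w'(s_{j+1})-w'(s_j)\big).
\]
Take $R$ large, then $H$ close, then the partition fine. By tightness and the convergence of $\sigma_n$, the integrand of the stochastic integral in $X_t^n$ is then close in $L^2(ds)$ to that of $S(X^n,W^n)$, with probability close to $1$, uniformly for large $n$. The two stochastic integrals are thus close in probability. The same is true for $(X,W)$, and the drift is handled likewise in $L^1(ds)$. The approximating sums are continuous functions of the paths, so equation \eqref{eq:X} at time $t$ passes to the limit. \qed

\end{document}
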